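\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Dense orbits on semiabelian varieties]{A short proof of the dense orbit theorem for semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

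\begin{abstract}
We give a short proof of a theorem of Ghioca and Satriano: over an algebraically closed field of characteristic $0$, a dominant regular self-map of a semiabelian variety has a Zariski dense orbit unless it leaves some nonconstant rational function invariant. The proof uses neither the Mordell--Lang theorem nor the theory of varieties of logarithmic general type. Its tools are Taylor's formula, the rigidity of morphisms into semiabelian varieties, and the $p$-adic logarithm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given a map $\varphi$ from a set to itself, we write $\varphi^n$ for its $n$-th iterate and $\OO_\varphi(x)=\{\varphi^n(x)\colon n\ge 0\}$ for the orbit of a point $x$. This paper gives a new proof of the following result.

\begin{theorem}[Ghioca--Satriano {\cite[Theorem~1.1]{GSat}}]
\label{thm:main}
Let $K$ be an algebraically closed field of characteristic $0$, let $G$ be a semiabelian variety over $K$, and let $\varphi\colon G\lra G$ be any dominant morphism of varieties. Then $\OO_\varphi(x)$ is Zariski dense in $G$ for some $x\in G(K)$, or else $f\circ\varphi=f$ for some nonconstant $f\in K(G)$.
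\end{theorem}

This is a case of a conjecture which grew out of a question of Zhang \cite{Zhang}.

\begin{conjecture}[Medvedev--Scanlon {\cite[Conjecture~7.14]{MS}}]
\label{conj}
Over an algebraically closed field $K$ of characteristic $0$, a dominant rational self-map of an irreducible variety has a $K$-point with Zariski dense orbit or a nonconstant invariant rational function.
\end{conjecture}

Amerik and Campana \cite{AC} settled Conjecture~\ref{conj} for uncountable $K$, so the issue is to treat fields such as $\overline{\Q}$. We know of two earlier routes to Theorem~\ref{thm:main}.
\begin{itemize}
\item Ghioca and Scanlon \cite{GScan} treated abelian varieties, and \cite{GSat} extended their method. There, orbit closures are controlled by the Mordell--Lang theorem of Faltings and Vojta \cite{Vojta}. The group is split up to isogeny according to the eigenvalues of $\varphi$, and the point $x$ is assembled in several stages using Hilbertian fields. For non-split $G$ one also needs the minimal dominating subvarieties introduced in \cite{GSat}.
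\item Xie \cite{Xie} gave a second proof for abelian varieties, which Jia, Shibata, Xie and Zhang \cite[Theorem~1.5]{JSXZ} carried over to semiabelian varieties. In place of Mordell--Lang, they use that a subvariety with finite stabilizer is of logarithmic general type \cite{Abramovich}, and that a dominant self-map of such a variety has finite order \cite{Iitaka}. They also use Xie's adelic topology, including the irreducibility of adelically general orbit closures for an iterate. Their conclusion is stronger than Theorem~\ref{thm:main}: it provides an adelic open set of points with dense orbit.
\end{itemize}

Our proof rests on two independent statements. The first (Proposition~\ref{prop:orbit}) says that a non-dense orbit has two terms which are congruent modulo a proper semiabelian subvariety. Either route above yields this, but we show that it needs none of the theorems just mentioned. By Taylor's formula, modulo the stabilizer of an invariant subvariety through $x$, the point $\varphi^n(x)$ is a regular function of the $n$-th power of the differential of $\varphi$. By rigidity, this function is a translate of a group homomorphism. The second statement (Proposition~\ref{prop:point}) gives an explicit point whose Galois conjugates do not lie in a proper coset. The theorem follows by conjugating the congruence and subtracting. The subtraction removes the translation part of $\varphi$, so there is no case distinction, and neither $G$ nor $\varphi$ has to be decomposed.

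Both statements draw on earlier ideas. Passing to the quotient by the stabilizer of an invariant subvariety is standard; see \cite{PR}. Recovering a point of a subvariety from the jets of the subvariety at that point is the principle behind the higher Gauss maps of Abramovich \cite{Abramovich} and the jet spaces of Pillay and Ziegler \cite{PZ}, and Lemma~\ref{lem:taylor} adapts it to a single orbit. Proposition~\ref{prop:point} is a variant of a step in Xie's proof, where subgroups are controlled through torsion points and the initial point is chosen $p$-adically close to the origin; compare also \cite{ABR}.

Section~\ref{sec:facts} lists the classical facts that we quote. The two propositions are proven in Section~\ref{sec:results}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them.

\section{Properties of semiabelian varieties}
\label{sec:facts}

\subsection{Notation}
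Throughout, $K$ is algebraically closed of characteristic $0$, and $G$ is a semiabelian variety, that is, an extension of an abelian variety $A$ by a torus $T$. It is defined over $K$ unless another field is named. We write $\fg$ for its Lie algebra, $G[n]$ for its $n$-torsion, and $G[p^\infty]=\bigcup_n G[p^n]$. The stabilizer of a closed subvariety $V\subset G$ is the algebraic subgroup $\Stab(V)=\{a\in G\colon V+a=V\}$.

\subsection{Semiabelian varieties}
The first fact is the usual rigidity theorem.

\begin{fact}[Rosenlicht {\cite[Theorem~3]{Rosenlicht}}]
\label{fact:rigid}
If $L$ is a connected algebraic group and $\rho\colon L\lra G$ is a morphism of varieties, then $\rho-\rho(1)$ is a group homomorphism.
\end{fact}

In particular, a dominant morphism $\varphi\colon G\lra G$ has the form $\varphi(z)=\tau(z)+y$ with $\tau$ an isogeny. Thus $\varphi$ is finite and surjective, and $d\tau\in\GL(\fg)$. We call $d\tau$ the \emph{differential} of $\varphi$.

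Recall that quotients and connected algebraic subgroups of $G$ are semiabelian, that $G$ is divisible, and that $G[n]\simeq(\Z/n\Z)^r$ with $r=\dim T+2\dim A$ (see, for instance, \cite[Section~2]{BBP}). These properties have a well-known consequence.

\begin{fact}
\label{fact:torsion}
For each prime $p$, the group $G[p^\infty]$ is Zariski dense in $G$.
\end{fact}

\begin{proof}
The closure $C$ of the divisible group $G[p^\infty]$ is connected, hence semiabelian, hence divisible. So the map $G[p]\lra (G/C)[p]$ is onto. This map is zero, and therefore the semiabelian variety $G/C$ is trivial.
\end{proof}

The last fact describes the $p$-adic logarithm \cite[Chapter~III, \S7.6]{Bourbaki}.

\begin{fact}
\label{fact:log}
Suppose $G$ is defined over a finite extension $F$ of $\Q_p$. Let $t=(t_1,\dots,t_d)$ be local parameters at $0$ defined over $F$, and identify $\fg$ with $F^d$ by means of $dt$. Then $t$ maps a $p$-adic neighborhood of $0\in G(F)$ homeomorphically onto a neighborhood of $0\in F^d$. On a small open subgroup $\Omega\subset G(F)$ there is a homomorphism $\log\colon\Omega\lra\fg$ with
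\[
\log(z)=t(z)+O\bigl(\|t(z)\|^2\bigr)\quad\text{as }z\to 0.
\]
If $z\in\Omega$ lies in an algebraic subgroup $C\subset G_{\overline F}$, then $\log(z)$ lies in the Lie algebra of $C$.
\end{fact}

The last assertion can be read off from the formula $\log(z)=\lim_{j\to\infty}p^{-j}t(p^jz)$, in which the points $p^jz$ tend to $0$ inside $C$.

\section{Useful results}
\label{sec:results}

\subsection{Orbits which are not dense}
Our goal here is the geometric half of the proof.

\begin{prop}
\label{prop:orbit}
Let $\varphi\colon G\lra G$ be a dominant morphism, and let $x\in G(K)$ be a point whose orbit is not Zariski dense. Then there are a semiabelian subvariety $B\ne G$ and integers $n>m\ge0$ such that $\varphi^n(x)-\varphi^m(x)\in B$.
\end{prop}

The key is the following lemma. Informally, a limit of iterates of $\varphi$ whose differentials tend to the identity is a translation, and it preserves every subvariety that $\varphi$ preserves.

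\begin{lemma}
\label{lem:taylor}
Let $\varphi\colon G\lra G$ be a dominant morphism with differential $g$, let $V\subset G$ be an irreducible closed subvariety with $\varphi(V)\subset V$, and let $x\in V(K)$. If $(1,v)$ lies in the Zariski closure of $\{(g^n,\varphi^n(x))\colon n\ge0\}$ in $\GL(\fg)\times G$, then $v-x\in\Stab(V)$.
\end{lemma}

\begin{proof}
View $\fg$ as the space of translation-invariant vector fields on $G$. These commute, so each $P\in\Sym(\fg)$ acts on functions as a translation-invariant differential operator. The group $\GL(\fg)$ acts on $\Sym(\fg)$, and the chain rule reads
\begin{equation}
\label{eq:chain}
P(f\circ\varphi^n)=\bigl((g^nP)f\bigr)\circ\varphi^n.
\end{equation}

Let $(R,\fm)$ be the local ring of $G$ at $x$, let $I\subset R$ be the ideal of $V$, and put
\[
J=\{P\in\Sym(\fg)\colon (Pf)(x)=0\text{ for all }f\in I\}.
\]
By Taylor's formula in characteristic $0$, the pairing $(P,f)\mapsto(Pf)(x)$ between operators of degree at most $s$ and $R/\fm^{s+1}$ is perfect. Hence a function orthogonal to $J$ lies in $I+\fm^{s+1}$ for every $s$, and Krull's intersection theorem gives
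\begin{equation}
\label{eq:dual}
I=\{f\in R\colon (Pf)(x)=0\text{ for all }P\in J\}.
\end{equation}

Let $U$ be an affine neighborhood of $v$, let $f$ be a regular function on $U$ vanishing on $V\cap U$, and let $P\in J$. The function $(h,z)\mapsto((hP)f)(z)$ is regular on $\GL(\fg)\times U$. Whenever $\varphi^n(x)\in U$ we have $f\circ\varphi^n\in I$, so this function vanishes at $(g^n,\varphi^n(x))$ by \eqref{eq:chain}. It therefore vanishes at $(1,v)$; that is, $(Pf)(v)=0$. Since $P$ commutes with translations, \eqref{eq:dual} shows that $z\mapsto f(z+v-x)$ belongs to $I$.

Letting $f$ run through a finite set of equations for $V\cap U$, we find that translation by $v-x$ sends a neighborhood of $x$ in $V$ into $V$. As $V$ is irreducible, $V+(v-x)=V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
We are free to replace $\varphi$ by an iterate and $x$ by a point of its orbit. We will show that, after such replacements, the orbit lies in a coset of a proper algebraic subgroup $C$. This suffices, since two of the points $\varphi^n(x)$ must then be congruent modulo the identity component $B$ of $C$.

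The map $\varphi$ sends each of the finitely many irreducible components of $\overline{\OO_\varphi(x)}$ into a component, so some component $V\neq G$ is sent into itself by an iterate. Since $V$ meets the orbit and $\varphi$ is finite, we may assume that $x\in V$ and $\varphi(V)=V$. Write $\varphi=\tau+y$. For $a\in\Stab(V)$ we have $V+\tau(a)=\varphi(V+a)=V$, so $\varphi$ descends to $G/\Stab(V)$. The image of $V$ there is a proper closed subvariety with trivial stabilizer, and a proper coset in the quotient pulls back to a proper coset in $G$. So we may assume that $\Stab(V)=0$.

Let $g=d\tau$, and let $L\subset\GL(\fg)$ be the Zariski closure of $\{g^n\colon n\ge0\}$. As a closed submonoid of an algebraic group, $L$ is a group. Passing to a further iterate, we may assume that it is connected. Put $x_n=\varphi^n(x)$, let $Y\subset L\times V$ be the Zariski closure of $\{(g^n,x_n)\colon n\ge0\}$, and let $Y_h\subset V$ denote the fiber of $Y$ over $h\in L$. We claim that, as sets,
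\begin{equation}
\label{eq:fiber}
Y_{g^n}=\{x_n\}\quad\text{for all }n\ge0.
\end{equation}
Lemma~\ref{lem:taylor} says that $Y_1$ is a single point, which proves the claim whenever $g^n=1$. The self-map $\Phi(h,z)=(gh,\varphi(z))$ of $L\times G$ is finite, hence closed, so $Y=\{(1,x)\}\cup\Phi(Y)$. Thus $Y_{g^n}=\varphi(Y_{g^{n-1}})$ whenever $g^n\ne1$, and \eqref{eq:fiber} follows by induction.

Since the powers of $g$ are dense in $L$, some irreducible component of $Y$ dominates $L$, and by \eqref{eq:fiber} its general fiber is a single point. In characteristic $0$, this component is therefore the closure of the graph of a rational map $\rho\colon L\dashrightarrow G$. Let $D\subset L$ be the domain of definition of $\rho$. By \eqref{eq:fiber} we have $\rho(g^n)=x_n$ whenever $g^n\in D$. By density,
\[
\rho(gh)=\varphi(\rho(h))
\]
as rational maps in $h$. The right-hand side is regular on $D$, so $gD\subset D$. For any $h\in L$, the nonempty open set $hD^{-1}$ contains some $g^n$ with $n\ge 0$, and then $h\in g^nD\subset D$. Hence $\rho$ is regular on all of $L$.

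By Fact~\ref{fact:rigid}, $\rho(L)$ is a coset of an algebraic subgroup $C$. This coset contains every $x_n$, and $C\ne G$ because $\rho(L)\subset V$.
\end{proof}

\subsection{Constructing the initial point}
For the arithmetic half, we take a point whose conjugates include the vertices of a small nondegenerate $p$-adic simplex.

\begin{prop}
\label{prop:point}
Let $G$ be a semiabelian variety of dimension $d$ over a finitely generated field $k$ of characteristic $0$. Then there exist $x\in G(\kbar)$ and $\sigma_1,\dots,\sigma_d\in\Gal(\kbar/k)$ such that
\begin{itemize}
\item[(i)] each $\sigma_j$ preserves every semiabelian subvariety of $G_{\kbar}$; and
\item[(ii)] no proper algebraic subgroup of $G_{\kbar}$ contains all the points $\sigma_j(x)-x$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a prime $p$. Since $\Q_p$ has infinite transcendence degree over $\Q$, we may embed $\kbar$ in $\overline{\Q}_p$. The compositum $F_0=k\Q_p$ is finite over $\Q_p$. Let $F_n=F_0(G[p^n])$ and $E=\bigcup_nF_n$. For $n\geq 1$, the degree $[F_n:F_0]$ divides
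\[
|\GL_r(\Z/p^n\Z)|=p^{(n-1)r^2}\,|\GL_r(\Z/p\Z)|,
\]
so there is a prime $\ell>d$ dividing none of the degrees $[F_n:\Q_p]$. A root $\theta$ of the Eisenstein polynomial $X^\ell-p$ has degree $\ell$ over $\Q_p$, hence over each $F_n$, and hence over $E$. We can therefore choose $\sigma_0=\id,\sigma_1,\dots,\sigma_d\in\Gal(\overline{\Q}_p/E)$ such that the numbers $\theta_j=\sigma_j(\theta)$ are distinct.

Each $\sigma_j$ restricts to an element of $\Gal(\kbar/k)$ which fixes $G[p^\infty]$ pointwise. By Fact~\ref{fact:torsion}, every semiabelian subvariety is the Zariski closure of a subset of $G[p^\infty]$. This proves (i).

Let $t=(t_1,\dots,t_d)$ be local parameters at $0$ defined over $k$. We apply Fact~\ref{fact:log} over the splitting field $F$ of $X^\ell-p$ over $F_0$. For large $N$ there are points $z_N\in G(F)$, tending to $0$, with
\[
t(z_N)=p^N(\theta,\theta^2,\dots,\theta^d).
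\]
These coordinates are algebraic and $t$ is \'etale near $0$, so $z_N\in G(\kbar)$. Each $\sigma_j$ acts continuously on $G(F)$ and commutes with $t$. Hence $\sigma_j(z_N)\to0$, and
\[
\lim_{N\to\infty}p^{-N}\log(\sigma_j(z_N))=w_j:=(\theta_j,\theta_j^2,\dots,\theta_j^d)\qquad(0\le j\le d).
\]
The determinant of $w_1-w_0,\dots,w_d-w_0$ is the Vandermonde determinant of $\theta_0,\dots,\theta_d$, which is nonzero. So for $x=z_N$ with $N$ large, the $d$ vectors $\log(\sigma_j(x)-x)$, $1\le j\le d$, form a basis of $\fg$. An algebraic subgroup containing all the points $\sigma_j(x)-x$ has these vectors in its Lie algebra, and so it equals $G$. This proves (ii).
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varphi=\tau+y$, and choose a finitely generated subfield $k\subset K$ over which $G$, $\tau$ and $y$ are defined. Both alternatives of the theorem persist when the algebraically closed base field is enlarged, so we may assume that $K=\kbar$.

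Let $x$ and $\sigma_1,\dots,\sigma_d$ be given by Proposition~\ref{prop:point}, and suppose that $\OO_\varphi(x)$ is not Zariski dense. Let $B\ne G$ and $n>m\geq 0$ be given by Proposition~\ref{prop:orbit}. For all $z\in G$ we have
\[
\varphi^n(z)-\varphi^m(z)=\psi(z)+c,
\]
where $\psi=\tau^n-\tau^m$ is a group endomorphism defined over $k$, and $c\in G(k)$. Thus $\psi(x)+c\in B$. Since $\sigma_j$ preserves $B$, we also have $\psi(\sigma_j(x))+c\in B$. Subtracting gives
\[
\sigma_j(x)-x\in\psi^{-1}(B)\qquad(1\le j\le d).
\]
By the choice of $x$, this forces $\psi(G)\subset B$, and then $c\in B$ as well. So the quotient map $\pi\colon G\lra G/B$ satisfies $\pi\circ\varphi^n=\pi\circ\varphi^m$. As $\varphi^m$ is surjective, $\pi\circ\varphi^{n-m}=\pi$.

Since $\dim(G/B)>0$, pulling back along $\pi$ gives a nonconstant $u\in K(G)$ with $u\circ\varphi^{n-m}=u$. The coefficients of the polynomial
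\[
\prod_{i=0}^{n-m-1}\bigl(X-u\circ\varphi^i\bigr)\in K(G)[X]
\]
are invariant under $\varphi$. They cannot all lie in the algebraically closed field $K$, because $u$ is a root. Any nonconstant coefficient is the required function $f$.
\end{proof}

\begin{remark}
The point $x$ was chosen using only $G$ and $k$. Hence a single point of $G(\kbar)$ has a dense orbit under every dominant regular self-map of $G$ which is defined over $k$ and has no nonconstant invariant rational function. The proof also recovers a refinement noted in \cite[Section~4]{GSat}: when there is no dense orbit, some iterate of $\varphi$ preserves every coset of a proper algebraic subgroup.
\end{remark}

\end{document}
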